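\documentclass[a4paper, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exam}[equation]{Example}

\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\Gen}{\mathcal G}
\newcommand{\e}{\varepsilon}
\newcommand{\Dia}{\mathbf{Dia}}
\newcommand{\Mod}{\text{-}\mathbf{Mod}}
\DeclareMathOperator{\dia}{dia}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\hocolim}{hocolim}

\begin{document}

\title[Separability and strongness of levelwise modules]{Separability and strongness of levelwise modules on stable derivators}
\author{Claude}
\date{Autonomous unpublished manuscript}

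\begin{abstract}
We prove that the levelwise modules over a monad on a well generated strong stable derivator form a strong stable derivator if and only if the monad is exact and separable. The monad need not preserve coproducts. The same condition characterizes the monads all of whose levelwise Eilenberg-Moore categories are compatibly triangulated. Without a size hypothesis the criterion becomes a weak form of separability, and we show by example that the two forms differ.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1} \tableofcontents

\section{Introduction}
Let $M$ be a monad on an idempotent complete triangulated category. Call a triangulation of the category of $M$-modules \emph{compatible} if it makes the forgetful functor exact. Such a triangulation exists when $M$ is exact and stably separable. This is Balmer's theorem~\cite{Balmer}, completed by He and Le~\cite[Proposition 6.5]{HeLe}, who obtained the octahedral axiom with no higher structure on the ambient category. For a single triangulated category separability is not necessary, as examples of Guti\'errez show~\cite{Gutierrez, DS}. Dell'Ambrogio and Sanders~\cite{DS} studied the consequences of having a compatible triangulation. Their starting point is that each module is then a retract of a free one, though not naturally so. Separable algebras in $\infty$-categories are treated in~\cite{Ramzi}, and modules over monads on stable model categories in~\cite{AM}.

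For derivators, Lagkas-Nikolos~\cite[Corollary 7.8]{LN} proved that the levelwise modules over a \emph{cocontinuous separable} monad on an idempotent complete strong stable derivator\footnote{As in~\cite{LN}, strongness is not part of the definition of stability. Appendix~\ref{section: basics} fixes our terminology.} $\D$ form a strong stable derivator. Here we replace this sufficient condition by a necessary and sufficient one. Suppose that $\D$ is well generated, as is the derivator of every stable combinatorial model category, and let $M$ be any monad on $\D$. Our main result (Theorem~\ref{thm: main}) says that \emph{the levelwise modules form a strong stable derivator if and only if $M$ is exact and separable}, and that this happens if and only if every levelwise module category has a compatible triangulation. So cocontinuity can be dropped, while separability cannot be weakened at all. In particular Balmer's theorem acquires a converse once all diagram categories are taken into account; to our knowledge no such converse was known. The same holds for idempotent complete derivators with finite dimensional morphism spaces.

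With no size hypothesis, we characterize the same monads by a condition that we call weak separability (Theorem~\ref{thm: weak}). This needs only one of the two assumptions of~\cite{LN}, idempotent completeness or cocontinuity. It also covers monads that are not separable (Example~\ref{exam: weak}). Two further results lead from there to separability. The first packs any small family of modules and morphisms into one coherent diagram (Section~\ref{section: gluing}). The second shows that every object of a well generated derivator is a left Kan extension of a restriction of one fixed diagram (Theorem~\ref{thm: generating}). As an application, we obtain stable derivators that are not strong although their underlying categories are compatibly triangulated (Examples~\ref{exam: algebras} and~\ref{exam: Fp}).

\section{Weakly separable monads}
We fix a derivator $\D$ of domain $\Dia$ and a monad $(M,\mu,\eta)$ on $\D$ in the $2$-category of prederivators, pseudonatural transformations and modifications. For $J\in\Dia$ let $\E(J)=M_J\Mod_{\D(J)}$ be the Eilenberg-Moore category of $M_J$. The standard facts that we use are listed as (A1)--(A7) in Appendix~\ref{section: basics}.

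\begin{defn}
The monad $M$ is \textbf{separable} if there is a modification $\sigma:M\to M^2$ with $\mu\circ\sigma=1_M$ and $M\mu\circ\sigma M=\sigma\circ\mu=\mu M\circ M\sigma$.
\end{defn}

We take the following from~\cite[Propositions 3.11, 4.2 and 4.3, Corollary 5.6, Lemma 7.2]{LN}.

\begin{thm}[Lagkas-Nikolos] \label{thm: LN}
The categories $\E(J)$ form a prederivator $\E=M\Mod_{\D}$. The free and forgetful functors form an adjunction of prederivators $F:\D\rightleftarrows\E:U$, with $U$ strict and $UF=M$. Moreover:
\begin{enumerate}
\item $\E$ satisfies $Der1$ and $Der2$. It has right Kan extensions, which satisfy $Der4$ and are preserved by $U$.
\item If $M$ is cocontinuous, then $\E$ is a derivator.
\item $M$ is separable if and only if the counit $\e:FU\to 1_{\E}$ has a section which is a modification.
\end{enumerate}
\end{thm}

\begin{rem} \label{rem: elementary}
Each $U_J$ is faithful and conservative. By faithfulness, every $\e_X$ is an epimorphism. An idempotent $r$ of a module $(X,\lambda)$ splits as soon as $Ur$ does: if $Ur=ab$ and $ba=1$, then $b\circ\lambda\circ Ma$ is an action for which $a$ and $b$ are linear. If $M_J$ is additive, so are $\E(J)$ and $U_J$. Finally, if $\D$ is big then $\E$ satisfies $Der1$ for all small families, because the equivalence $\D(\coprod J_i)\simeq\prod\D(J_i)$ identifies $M_{\coprod J_i}$ with the product of the monads $M_{J_i}$.
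\end{rem}

\begin{defn}
The monad $M$ is \textbf{weakly separable} if for every $J\in\Dia$ and every morphism $f:X\to Y$ in $\E(J)$ there are a section $s$ of $\e_X$ and a section $t$ of $\e_Y$ such that $t\circ f=FUf\circ s$.
\end{defn}

The sections may depend on $f$. A separable monad is weakly separable by Theorem~\ref{thm: LN}(3). Over a weakly separable monad every module is a retract of a free module.

\section{Left Kan extensions and stability}
In this section we assume that, for every $J$, each object of $\E(J)$ is a retract of a free module. The first statement needs no additivity. For idempotent monads it is~\cite[Lemme 4.2]{Cisinski}.

\begin{prop} \label{prop: derivator}
If $\D$ is idempotent complete, then $\E$ is a derivator.
\end{prop}
\begin{proof}
Let $u:J\to K$ be in $\Dia$. For $Y\in\D(J)$ we have bijections
\[
\Hom(FY,u^*Z)\cong\Hom(Y,u^*UZ)\cong\Hom(Fu_!Y,Z),
\]
natural in $Z\in\E(K)$. So for every $X\in\E(J)$ the functor $\Hom(X,u^*-)$ is a retract of a corepresentable functor. It is therefore corepresentable, since $\E(K)$ is idempotent complete by Remark~\ref{rem: elementary}. Thus $\E$ has left Kan extensions.

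Only $Der4$ for left Kan extensions remains. Let $\alpha$ be one of the comma squares in that axiom. By (A1), in $\D$ as well as in $\E$, the mate $\alpha_!$ is invertible if and only if the mate $\alpha_*$ is. As $U$ preserves right Kan extensions, it takes the mate $\alpha_*$ of $\E$ to the mate $\alpha_*$ of $\D$. The latter is invertible and $U$ is conservative.
\end{proof}

\begin{prop} \label{prop: stable}
Assume that $\D$ is stable and that $\E$ is a derivator. Then $\E$ is stable if and only if $M$ is exact. In that case $F$ and $U$ are exact.
\end{prop}
\begin{proof}
By (A1), $F$ is cocontinuous and $U$ is continuous. If $\E$ is stable, both are exact, and so is $M=UF$.

Conversely, let $M$ be exact. The module $F0$ is initial. It is also terminal, because $UF0=M0=0$. Hence $\E$ is pointed. Let $i:\ulcorner\to\square$ be the inclusion. The canonical map $i_!MY\to Mi_!Y$ goes between cocartesian squares and is invertible on $\ulcorner$, so it is invertible. It factors as
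\[
i_!UFY\longrightarrow Ui_!FY\xrightarrow{\ \cong\ }UFi_!Y .
\]
Thus $i_!U\to Ui_!$ is invertible on free modules, and hence on their retracts, that is, on all modules. Since $U$ is conservative, a square $X$ in $\E$ is therefore cocartesian if and only if $UX$ is. The same holds for cartesian squares, as $U$ is continuous. So $\E$ inherits stability from $\D$.
\end{proof}

\section{Strongness}
From now on $\D$ is stable and strong. The next lemma is well known; we include the short proof.

\begin{lem} \label{lem: square zero}
If $h:X'\to X$ and $g:X\to X''$ are morphisms of $\D([1])$ with zero underlying diagram, then $gh=0$.
\end{lem}
\begin{proof}
Let $N$ be the cone of the counit $1_!X_1\to X$. It vanishes at $1$, so $N\cong 0_*N_0$ by (A3). Since $g_1=0$, the map $g$ factors through $X\to N$. Since $h_0=0$, the composite $X'\to X\to N$ is zero by adjunction.
\end{proof}

The proof below refines the idempotent lifting arguments of~\cite{Balmer} and~\cite[Proposition 7.7]{LN}. It uses neither natural sections nor idempotent completeness.

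\begin{prop} \label{prop: strong}
If $M$ is exact and weakly separable, then $\E$ satisfies $Der5$.
\end{prop}
\begin{proof}
The hypotheses pass to the shifts of $\D$, so it suffices to treat $\dia:\E([1])\to\E(e)^{[1]}$. The functors $M_J$ are additive by (A2).

Let $X,Y\in\E([1])$ and $\varphi:\dia X\to\dia Y$. Lift $U\varphi$ to $g:UX\to UY$ and choose a section $s$ of $\e_X$. The underlying diagram of $\e_Y\circ Fg\circ s$ is
\[
\e\circ FU\varphi\circ\dia s=\varphi\circ\e\circ\dia s=\varphi .
\]
Hence $\dia$ is full.

Now let $f$ be an object of $\E(e)^{[1]}$. By weak separability, $\e:FUf\to f$ has a section $s$ in $\E(e)^{[1]}$. Choose $Z\in\D([1])$ with $\dia Z\cong Uf$, so that $\dia FZ\cong FUf$. The ring map $\End(FZ)\to\End(FUf)$ is onto by fullness. Its kernel has square zero, by Lemma~\ref{lem: square zero} and faithfulness of $U$. So the idempotent $s\e$ lifts to an idempotent $\tilde r$ of $FZ$.

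We claim that $r=U\tilde r$ splits. Lift $Us$ to $a:Z\to MZ$ and $U\e$ to $b:MZ\to Z$. The map $bra$ lifts the identity, so it is invertible by $Der2$. Put $a'=ra$ and $b'=(bra)^{-1}br$. Then $b'a'=1$ and $ra'b'=a'b'=a'b'r$. It follows that $r-a'b'$ is an idempotent. Its underlying diagram is zero, so it vanishes by Lemma~\ref{lem: square zero}. This proves the claim. By Remark~\ref{rem: elementary}, $\tilde r$ splits in $\E([1])$. The underlying diagram of its image is an image of $s\e$, hence is isomorphic to $f$.
\end{proof}

\begin{thm} \label{thm: weak}
Let $M$ be a monad on a strong stable derivator $\D$ of any domain. Assume that $\D$ is idempotent complete or that $M$ is cocontinuous. The following are equivalent:
\begin{enumerate}
\item[(a)] $M\Mod_{\D}$ is a strong stable derivator.
\item[(b)] For every $J\in\Dia$, the category $M_J\Mod_{\D(J)}$ has a triangulation making the forgetful functor exact.
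\item[(c)] $M$ is exact and weakly separable.
\end{enumerate}
When they hold, $F$ and $U$ are exact morphisms of derivators.
\end{thm}
\begin{proof}
Assume (c). Then $\E$ is a derivator by Proposition~\ref{prop: derivator} or Theorem~\ref{thm: LN}(2). Propositions~\ref{prop: stable} and~\ref{prop: strong} give (a) and the last assertion. If (a) holds, then the continuous morphism $U$ is exact, and (b) follows from (A2).

Assume (b). By (A6) each $F_J$ is an exact functor, hence so is each $M_J$. In particular $M$ preserves zero objects. Let $i:\ulcorner\to\square$ be the inclusion and $Y\in\D(\ulcorner)$. The cone of the counit $(0,0)_!Y_{(0,0)}\to Y$ vanishes at $(0,0)$. By (A3) it is a left Kan extension from the discrete cosieve $\{(1,0),(0,1)\}$. Applying $i_!$ gives a triangle
\[
(0,0)_!A\longrightarrow i_!Y\longrightarrow (1,0)_!A'\oplus(0,1)_!A''\longrightarrow\Sigma(0,0)_!A
\]
in $\D(\square)$. By $Der4$, each of $(0,0)_!A$, $(1,0)_!A'$ and $(0,1)_!A''$ has two parallel invertible edges. The same is then true of their images under $M$, which are cocartesian by (A4). Cocartesian squares form a triangulated subcategory, being the essential image of the fully faithful exact functor $i_!$. So $Mi_!Y$ is cocartesian, and $M$ is exact.

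For weak separability we may shift $\D$, and so we need only consider a morphism $f:X\to Y$ in $\E(e)$. Let $\pi:[1]\to e$ be the projection. Recall that $\E$ has right Kan extensions and that $U$ preserves them. Choose a triangle
\[
Z\xrightarrow{(a,b)}0_*X\oplus\pi^*Y\xrightarrow{(0_*f,\,-c)}0_*Y\longrightarrow\Sigma Z
\]
in $\E([1])$, where $c$ is adjoint to $1_Y$. Apply $U$ and evaluate at $0$ and at $1$. The second map becomes $(Uf,-1):UX\oplus UY\to UY$ and $UY\to0$, respectively. Hence $a_0:Z_0\to X$ and $b_1:Z_1\to Y$ are invertible. If $z:Z_0\to Z_1$ is the underlying diagram of $Z$, then $fa_0=b_0=b_1z$. So $\dia Z\cong f$. The epimorphism $\e_Z$ has a section by (A6), and the underlying diagram of this section is the required pair of sections for $f$.
\end{proof}

\section{Gluing sections} \label{section: gluing}
Throughout this section we assume that $\E$ is a strong stable derivator, and we put $T=FU$. Every $\e_X:TX\to X$ has a section, by Remark~\ref{rem: elementary} and (A6). Our aim is to choose many such sections compatibly.

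Given $u:J\to K$ and $t:Y\to TY$ in $\E(K)$, we regard $u^*t$ as a map $u^*Y\to Tu^*Y$ by means of the coherence isomorphism of $T$. This is compatible with composition of functors and takes sections of $\e$ to sections of $\e$. For a natural transformation $\alpha:u\Rightarrow v$, pseudonaturality of $T$ gives
\begin{equation} \label{eq: 2-cell}
v^*t\circ\alpha^*_Y=T(\alpha^*_Y)\circ u^*t .
\end{equation}

\begin{defn}
A \textbf{link} from $X\in\E(J)$ to $Y\in\E(K)$ is a pair $(u,f)$ of a functor $u:J\to K$ and a morphism $f:X\to u^*Y$. We call $X$ and $Y$ its \textbf{ends}. Morphisms $s:X\to TX$ and $t:Y\to TY$ are \textbf{compatible} with the link if $u^*t\circ f=Tf\circ s$. A \textbf{splitting} of a set $\Lambda$ of links assigns to each object $X$ occurring as an end one section $s_X$ of $\e_X$, compatibly with all links in $\Lambda$.
\end{defn}

A splitting of the set of all links is the same thing as a modification $1_{\E}\to T$ which is a section of $\e$.

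\begin{lem} \label{lem: gluing}
For $r=1,2$, let $(u_r,f_r)$ be a link from $A\in\E(K)$ to $X_r\in\E(J_r)$. Then there are a category $L\in\Dia$, functors $i:K\to L$ and $w_r:J_r\to L$, transformations $\alpha_r:i\Rightarrow w_ru_r$, an object $Z\in\E(L)$, and isomorphisms $i^*Z\cong A$ and $w_r^*Z\cong X_r$ which identify $(\alpha_r^*)_Z$ with $f_r$.
\end{lem}
\begin{proof}
Let $L$ contain $K$, $J_1$ and $J_2$ as disjoint full subcategories, with inclusions $i$, $w_1$ and $w_2$. Its only further morphisms are given by $L(k,j)=J_r(u_rk,j)$ for $k\in K$ and $j\in J_r$. The identities of the objects $u_rk$ define $\alpha_r$. The category $L$ is opfibered over $\ulcorner$ with fibers $K,J_1,J_2$, so it lies in $\Dia$. The functor $w=(w_1,w_2):J_1\sqcup J_2\to L$ is a cosieve with complement $K$.

For $j\in J_r$, the transformation $\alpha_r$ identifies the comma categories $(u_r/j)$ and $(i/j)$. By $Der4$ and $Der2$, the mate $(u_r)_!\to w_r^*i_!$ of $\alpha_r^*$ is invertible. So there is $g_r:w_r^*i_!A\to X_r$ such that $f_r$ is the composite
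\[
A\xrightarrow{\ \cong\ }i^*i_!A\xrightarrow{\ \alpha_r^*\ }u_r^*w_r^*i_!A\xrightarrow{\ u_r^*g_r\ }u_r^*X_r .
\]
By $Der1$ the maps $g_r$ form a single map $g:w^*i_!A\to X$. Choose triangles
\[
N\xrightarrow{\ n\ }w^*i_!A\xrightarrow{\ g\ }X\to\Sigma N
\qquad\text{and}\qquad
w_!N\xrightarrow{\ n'\ }i_!A\xrightarrow{\ h\ }Z\to\Sigma w_!N,
\]
where $n'$ is adjoint to $n$. As $i^*w_!N=0$, the map $i^*h$ is invertible, which gives $A\cong i^*Z$. As $N\cong w^*w_!N$, comparing the first triangle with the restriction of the second gives an isomorphism $b:w^*Z\to X$ with $b\circ w^*h=g$. The last assertion now follows from naturality of $\alpha_r^*$ with respect to $h$.
\end{proof}

\begin{prop} \label{prop: splitting}
Every finite set of links has a splitting. If $\D$ is big, then every small set of links has a splitting.
\end{prop}
\begin{proof}
Let $\Lambda$ be such a set, and let $X^a\in\E(J^a)$ be its distinct ends. By $Der1$ they form an object $X$ over $J=\coprod J^a$. Let $K'$ be the coproduct, over all links in $\Lambda$, of the shapes of their sources. The sources define a functor $u:K'\to J$. The links themselves define a functor $v:K'\to J$ and a morphism $f:u^*X\to v^*X$. We must find a section $s$ of $\e_X$ with
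\begin{equation} \label{eq: loop}
v^*s\circ f=Tf\circ u^*s .
\end{equation}
Apply Lemma~\ref{lem: gluing} with $K=K'\sqcup J$, $J_1=J_2=J$, $X_1=X_2=X$, and
\[
u_1=(u,1_J),\quad u_2=(v,1_J),\quad A=u_1^*X,\quad f_1=1_A,\quad f_2=(f,1_X).
\]
Choose a section of $\e_Z$. Restricting it along $i,w_1,w_2$ gives a section $s_0$ of $\e_A$ and sections $s_1,s_2$ of $\e_X$. By~\eqref{eq: 2-cell} we have $u_r^*s_r\circ f_r=Tf_r\circ s_0$. For $r=1$ this says $s_0=u_1^*s_1$. For $r=2$, restriction to $J$ then gives $s_2=s_1$, and restriction to $K'$ gives~\eqref{eq: loop} for $s=s_1$.
\end{proof}

\section{A generating diagram}
The monad plays no role in this section. We use Krause's description~\cite{Krause1} of Neeman's well generated triangulated categories.

\begin{defn}
A strong stable derivator $\D$ is \textbf{well generated} if it is big, has domain $\mathbf{Cat}$, and there are a small set $\Gen$ of objects of $\D(e)$ and a small infinite regular cardinal $\kappa$ such that:
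\begin{enumerate}
\item[(G1)] If $\Hom(G,A)=0$ for all $G\in\Gen$, then $A=0$.
\item[(G2)] The class of maps inducing surjections on $\Hom(G,-)$ for all $G\in\Gen$ is closed under small coproducts.
\item[(G3)] Every map from an object of $\Gen$ to a coproduct factors through a subcoproduct with fewer than $\kappa$ summands.
\end{enumerate}
\end{defn}

Conditions (G1)--(G3) hold if $\D(e)$ is compactly generated, or if it is the homotopy category of a stable combinatorial model category~\cite[Proposition 6.10]{Rosicky}. For the rest of the section we fix such $\D$, $\Gen$ and $\kappa$. We may and do assume that $\Gen$ is closed under $\Sigma^{\pm1}$. The following lemma is the core of Krause's proof of Brown representability~\cite{Krause2}. For telescopes see (A7).

\begin{lem} \label{lem: Krause}
Let $A^0\to A^1\to\cdots$ be a sequence in $\D(e)$ with compatible maps to an object $A$. Suppose that for all $G\in\Gen$ and all $n$, the map $\Hom(G,A^n)\to\Hom(G,A)$ is onto and its kernel dies in $\Hom(G,A^{n+1})$. Then any induced map from the telescope to $A$ is invertible.
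\end{lem}
\begin{proof}
Call a map a ghost if it induces zero on $\Hom(G,-)$ for all $G\in\Gen$. Applying (G2) to fibers shows that a coproduct of ghosts is a ghost. Choose triangles $K^n\to A^n\to A\to\Sigma K^n$. The composites $K^n\to A^{n+1}$ are ghosts.

Let $H=\Hom(G,-)$ with $G\in\Gen$. The map $H(\bigoplus A^n)\to H(\bigoplus_n A)$ is onto by (G2). Its kernel is the image of $H(\bigoplus K^n)$, on which the shift vanishes. So $1-\mathrm{shift}$ is the identity on the kernel. On $H(\bigoplus_nA)$ it is injective with cokernel $HA$. By the snake lemma it is also injective with cokernel $HA$ on $H(\bigoplus A^n)$. As $\Gen$ is closed under $\Sigma^{\pm1}$, the map from the telescope to $A$ is bijective on every $H$. Now apply (G1) to its cone.
\end{proof}

\begin{defn}
A \textbf{graded category} is a small category $P$ with a degree function from its objects to $\mathbb N$, such that non-identity morphisms strictly raise the degree and every object is the target of fewer than $\kappa$ morphisms. We write $P_n$ for the sieve of objects of degree at most $n$, so $P_{-1}=\emptyset$. For $c\in P$, we write $\partial c$ for the full subcategory of $(P/c)$ obtained by removing $1_c$.
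\end{defn}

Recall that $r:Q\to P$ is a \textbf{discrete fibration} if for each $b\in Q$, every morphism with target $r(b)$ lifts uniquely to one with target $b$. Inclusions of sieves and projections $(p/j)\to P$ are examples, and discrete fibrations compose. If $P$ is graded, then $Q$ is graded by the degree of the image.

Suppose that $P=P_n$, and that we are given a small family of discrete fibrations $Q_z\to P$, each $Q_z$ having fewer than $\kappa$ objects. We can then \textbf{attach} to $P$ an object $z$ of degree $n+1$ along each $Q_z$. The morphisms from $a\in P$ to $z$ are the objects of $Q_z$ over $a$, and composition is given by unique lifting. The result is a graded category with $\partial z=Q_z$, in which the new objects form a discrete cosieve.

For $Y\in\D(P)$ and $c\in P$ of degree $n$ we have the latching map
\[
\ell_c:\hocolim_{\partial c}Y\longrightarrow\hocolim_{(P/c)}Y\cong Y_c .
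\]
By (A5), it is the value at $c$ of the counit of left Kan extension along $P_{n-1}\to P_n$.

\begin{lem} \label{lem: skeleta}
Let $P$ be graded, with inclusions $i_n:P_n\to P$.
\begin{enumerate}
\item Given $Y^n\in\D(P_n)$ and isomorphisms $Y^n\cong Y^{n+1}|_{P_n}$, there is $Y\in\D(P)$ with compatible isomorphisms $Y^n\cong i_n^*Y$.
\item Every $Y\in\D(P)$ is a telescope of the sequence $(i_n)_!i_n^*Y$.
\end{enumerate}
\end{lem}
\begin{proof}
In (1), the given isomorphisms induce maps $(i_n)_!Y^n\to(i_{n+1})_!Y^{n+1}$, which are invertible on $P_m$ for $m\le n$. Restriction is exact and preserves coproducts, so by (A7) a telescope $Y$ has the required property. In (2), the counits induce a map from the telescope to $Y$. It is invertible on each $P_m$ for the same reason, and $Der2$ applies.
\end{proof}

\begin{lem} \label{lem: small}
Let $R$ be a graded category of bounded degree, $Y\in\D(R)$ and $G\in\Gen$. Every map $x:G\to\hocolim_RY$ factors through $\hocolim_QY$ for some sieve $Q\subseteq R$ with fewer than $\kappa$ objects.
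\end{lem}
\begin{proof}
We show by descending induction on $m\ge-1$ that $x$ factors through $\hocolim_{Q\cup R_m}Y$ for some such $Q$. For large $m$ take $Q=\emptyset$. Suppose that $m\geq0$ and that $x$ lifts to $x':G\to\hocolim_BY$, where $B=Q\cup R_m$.

For a sieve $i:S\to B$, let $N^S\in\D(B)$ be the cone of the counit $i_!(Y|_S)\to Y|_B$. It vanishes on $S$, and there is a triangle
\begin{equation} \label{eq: relative}
\hocolim_SY\to\hocolim_BY\to\hocolim_BN^S\to\Sigma\hocolim_SY .
\end{equation}
Put $A=Q\cup R_{m-1}$. Its complement $I$ in $B$ is a cosieve. It is discrete, since all its objects have degree $m$. By (A3) and $Der1$ we get $N^A\cong\bigoplus_{c\in I}c_!N^A_c$, and so $\hocolim_BN^A\cong\bigoplus_{c\in I}N^A_c$. By (G3), the image of $x'$ in this coproduct factors through the summands indexed by some $I'\subseteq I$ with $|I'|<\kappa$.

The union $A'=A\cup I'$ is a sieve. Since $N^{A'}$ vanishes on $A$, the map $Y|_B\to N^{A'}$ factors through $N^A$. Since $N^{A'}$ vanishes on $I'$, the resulting map $N^A\to N^{A'}$ kills the summands indexed by $I'$. Thus $x'$ dies in $\hocolim_BN^{A'}$, and by~\eqref{eq: relative} it lifts to $\hocolim_{A'}Y$. Finally $A'=Q'\cup R_{m-1}$, where $Q'$ is the sieve generated by $Q$ and $I'$. It has fewer than $\kappa$ objects because $\kappa$ is regular.
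\end{proof}

\begin{lem} \label{lem: cells}
There are a graded category $C$ and an object $W\in\D(C)$ with the following property. Let $n\ge0$, let $Q\to C_{n-1}$ be a discrete fibration where $Q$ has fewer than $\kappa$ objects, and let $g:G\to\hocolim_QW$ be a map with $G\in\Gen$. Then there are an object $c\in C$ of degree $n$, an isomorphism $\partial c\cong Q$ over $C$, and a triangle
\[
G\xrightarrow{\ g\ }\hocolim_QW\xrightarrow{\ \ell_c\ }W_c\longrightarrow\Sigma G .
\]
\end{lem}
\begin{proof}
Start with $C_{-1}=\emptyset$, and suppose that $C_{n-1}$ and $W^{n-1}\in\D(C_{n-1})$ have been built. Up to isomorphism there is only a small set of triples $(Q,G,g)$ as in the statement, with $W^{n-1}$ in place of $W$. Let $(Q_c,G_c,g_c)_{c\in I}$ be representatives, and form $C_n$ by attaching an object $c$ along each $Q_c$.

Let $i:C_{n-1}\to C_n$ and $w:I\to C_n$ be the inclusions. By $Der4$, $(i_!W^{n-1})_c\cong\hocolim_{Q_c}W^{n-1}$. So the $g_c$ form a map $N\to w^*i_!W^{n-1}$, where $N\in\D(I)$ has values $G_c$. Complete its adjoint to a triangle
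\[
w_!N\longrightarrow i_!W^{n-1}\xrightarrow{\ h\ }W^n\longrightarrow\Sigma w_!N .
\]
As $i^*w_!N=0$, the adjoint $W^{n-1}\to i^*W^n$ of $h$ is invertible. It identifies $h$ with the counit. Evaluating at $c$ therefore gives the desired triangle. Lemma~\ref{lem: skeleta}(1) assembles the $W^n$ into an object $W$ over $C=\bigcup C_n$.
\end{proof}

\begin{thm} \label{thm: generating}
Let $\D$ be a well generated strong stable derivator. There are a small category $C$ and an object $W\in\D(C)$ such that, for every small category $J$ and every $X\in\D(J)$, there are functors of small categories $J\xleftarrow{\,p\,}P\xrightarrow{\,q\,}C$ with $X\cong p_!q^*W$.
\end{thm}
\begin{proof}
Take $C$ and $W$ from Lemma~\ref{lem: cells}. We build a graded category $P$ one degree at a time, together with functors $p_n:P_n\to J$, degree preserving discrete fibrations $q_n:P_n\to C$, and maps $\varphi^n:q_n^*W\to p_n^*X$, each extending its predecessor. Put $X^n=(p_n)_!q_n^*W$, and let $\psi^n:X^n\to X$ be adjoint to $\varphi^n$. The inclusions $P_n\to P_{n+1}$ induce maps $X^n\to X^{n+1}$ over $X$. We will arrange that for every $j\in J$ the maps $\psi^n_j:X^n_j\to X_j$ satisfy the hypotheses of Lemma~\ref{lem: Krause}.

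Let $P_0$ be the discrete category of triples $(j,c,y)$ with $j\in J$, $c\in C_0$ and $y:W_c\to X_j$. The three entries define $p_0$, $q_0$ and $\varphi^0$. By the case $n=0$ of Lemma~\ref{lem: cells}, every object of $\Gen$ is isomorphic to some $W_c$ with $c\in C_0$. Hence $\Hom(G,\psi^0_j)$ is onto for all $G\in\Gen$. The same will then hold for every $\psi_j^n$.

Suppose that stage $n$ has been built. Consider all triples $z=(j,G,x)$ with $j\in J$, $G\in\Gen$ and $x:G\to X^n_j$ such that $\psi^n_jx=0$. They form a small set. We have $X^n_j\cong\hocolim_{(p_n/j)}W$, and $(p_n/j)$ is graded of bounded degree. By Lemma~\ref{lem: small}, $x$ lifts to a map $g:G\to\hocolim_QW$, where $Q\subseteq(p_n/j)$ is a sieve with fewer than $\kappa$ objects. The composite $Q\to P_n\to C_n$ is a discrete fibration. So Lemma~\ref{lem: cells} provides an object $c\in C$ of degree $n+1$ for $(Q,G,g)$.

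Form $P_{n+1}$ by attaching each $z$ along its $Q\to P_n$. A morphism $a\to z$ is then an object $(a,h:p_n(a)\to j)$ of $Q$. Let $p_{n+1}$ send $z$ to $j$ and this morphism to $h$. Let $q_{n+1}$ send $z$ to $c$ and this morphism to the arrow $q_n(a)\to c$ given by $Q\cong\partial c$. Then $q_{n+1}$ is a discrete fibration, and the latching map of $Y=q_{n+1}^*W$ at $z$ is $\ell_c$.

To extend $\varphi^n$, let $i:P_n\to P_{n+1}$ be the inclusion and let $\chi:i_!i^*Y\to p_{n+1}^*X$ be adjoint to $\varphi^n$. By (A5), $\chi_z$ is the composite
\[
\hocolim_QW\longrightarrow X^n_j\xrightarrow{\ \psi^n_j\ }X_j ,
\]
because both maps correspond to the restriction to $Q$ of the cocone over $(p_n/j)$ defined by $\varphi^n$. Hence $\chi_zg=0$. Choose a triangle $N\to i_!i^*Y\to Y\to\Sigma N$ on the counit. The map $N_z\to\hocolim_QW$ is killed by $\ell_c$, so it factors through $g$. Therefore the composite $N\to i_!i^*Y\to p_{n+1}^*X$ vanishes at every new object $z$. But $N$ vanishes on $P_n$, so by (A3) it is a left Kan extension from the discrete category of new objects. By adjunction and $Der1$ the composite is zero. Thus $\chi$ factors through a map $\varphi^{n+1}:Y\to p_{n+1}^*X$, and this map restricts to $\varphi^n$.

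The inclusion $Q\to(p_{n+1}/j)$ factors through $(P_{n+1}/z)$, by functors over $P_{n+1}$. So the map $\hocolim_QW\to X^{n+1}_j$ factors through $\ell_c$, which kills $g$. Thus $x$ dies in $X^{n+1}_j$, and the induction is complete.

Let $P$, $p$ and $q$ be the unions of the stages. The functor $p_!$ is exact and preserves coproducts, so by Lemma~\ref{lem: skeleta}(2) the object $p_!q^*W$ is a telescope of the $X^n$. The $\psi^n$ induce a map $p_!q^*W\to X$. It is invertible at every $j$ by Lemma~\ref{lem: Krause}, hence invertible by $Der2$.
\end{proof}

\begin{rem}
For derivators of combinatorial model categories, Theorem~\ref{thm: generating} is close in spirit to Dugger's presentation theorem~\cite{Dugger}; here no model is assumed. Brown representability was applied to prederivators earlier by Arlin~\cite{Arlin}, in order to represent them by $\infty$-categories.
\end{rem}

\section{Separable monads}
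Let $k$ be a field. We say that the pair $(\D,M)$ is \textbf{Hom-finite} over $k$ if all the categories $\D(J)$ are $k$-linear with finite dimensional morphism spaces, and all the functors $u^*$ and $M_J$ are $k$-linear.

\begin{thm} \label{thm: main}
Let $M$ be any monad on a strong stable derivator $\D$. Assume either that $\D$ is well generated, or that $\D$ is idempotent complete and $(\D,M)$ is Hom-finite over a field. The following are equivalent:
\begin{enumerate}
\item[(a)] $M\Mod_{\D}$ is a strong stable derivator.
\item[(b)] For every $J$, the category $M_J\Mod_{\D(J)}$ has a triangulation making the forgetful functor exact.
\item[(c)] $M$ is exact and separable.
\end{enumerate}
When they hold, $F$ and $U$ are exact morphisms of derivators.
\end{thm}
\begin{proof}
In both cases $\D$ is idempotent complete, by (A6) in the first. In view of Theorems~\ref{thm: weak} and~\ref{thm: LN}(3), we need only show that under (a) the set of all links has a splitting.

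In the Hom-finite case, the splittings of a finite set $\Lambda$ of links form a finite dimensional affine space $S(\Lambda)$. It is nonempty by Proposition~\ref{prop: splitting}. The restriction maps between these spaces are affine. An inverse limit of nonempty finite dimensional affine spaces over a directed set is nonempty~\cite[Chapter III, \S7.4]{Bourbaki}. A point of $\varprojlim S(\Lambda)$ is the required splitting.

Now let $\D$ be well generated. Take $C$ and $W$ from Theorem~\ref{thm: generating}, and put $V=FW\in\E(C)$ and $T=FU$. For every $J$ and every $X\in\E(J)$, fix functors $p$ and $q$ with $UX\cong p_!q^*W$. Since $F$ is cocontinuous, we get an epimorphism
\[
p_!q^*V\cong Fp_!q^*W\cong FUX\xrightarrow{\ \e_X\ }X .
\]
Let $\varphi_X:q^*V\to p^*X$ be its adjoint. A morphism $s$ with source $X$ is then determined by $p^*s\circ\varphi_X$. So for each $t:V\to TV$ there is at most one section $s$ of $\e_X$ such that
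\begin{equation} \label{eq: determined}
p^*s\circ\varphi_X=T\varphi_X\circ q^*t .
\end{equation}
We denote it by $t_X$ when it exists. Say that $t$ \emph{fails} at a link from $X$ to $Y$ if one of $t_X$ and $t_Y$ does not exist, or if they are not compatible with the link. If some $t$ fails at no link, then the family $(t_X)$ is a splitting of all links and we are done.

Suppose instead that every $t$ fails at some link $\lambda_t$. Let $\Lambda$ consist of the links $\lambda_t$ together with, for each end $X$ of each $\lambda_t$, the link $(q,1)$ from $q^*V$ to $V$ and the link $(p,\varphi_X)$ from $q^*V$ to $X$. Since $\Hom(V,TV)$ is small, so is $\Lambda$. By Proposition~\ref{prop: splitting} it has a splitting $s$. Take $t=s_V$, and let $X$ be an end of $\lambda_t$. Compatibility with $(q,1)$ gives $s_{q^*V}=q^*t$. Compatibility with $(p,\varphi_X)$ then says that $s_X$ satisfies~\eqref{eq: determined}. So $t_X$ exists and equals $s_X$ at both ends of $\lambda_t$. Hence $t$ does not fail at $\lambda_t$, a contradiction.
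\end{proof}

In the examples, $\D_R$ denotes the derivator $J\mapsto D((R\Mod)^J)$ of a ring $R$. It is well generated.

\begin{exam}
Let $\Gamma'$ be a subgroup of infinite index in a group $\Gamma$, and let $k$ be a field. Restriction and coinduction give an adjunction $\D_{k\Gamma}\rightleftarrows\D_{k\Gamma'}$. Extension by zero is a natural section of its counit, so the associated exact monad is separable (compare~\cite{Balmer-stacks}). On underlying complexes it is a product indexed by the cosets, so it does not preserve coproducts. Theorem~\ref{thm: main} applies to this monad, while \cite[Corollary 7.8]{LN} does not.
\end{exam}

\begin{exam} \label{exam: algebras}
Let $A$ be an algebra over a field $k$, and let $M=A\otimes_k-$ on $\D_k$. As $M$ is cocontinuous, $M\Mod_{\D_k}$ is a stable derivator by~\cite[Proposition 6.3]{LN}. We claim that it is strong if and only if $A$ is a separable $k$-algebra. A bimodule section of $A\otimes A\to A$ clearly makes $M$ separable. Conversely, let $\sigma$ witness separability of $M$. Naturality with respect to the maps $k\to V$ gives $\sigma_V=\sigma_k\otimes V$ for every vector space $V$. Hence $\sigma_k$ is a bimodule section of the multiplication. The claim now follows from Theorem~\ref{thm: main}.

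Take for $A$ a finite inseparable field extension of $k$. The underlying category of modules is $D(A)$, which is compatibly triangulated. So the obstruction used in~\cite[Remark 6.4]{LN} vanishes, and yet the derivator is not strong. The Hom-finite case of the theorem shows moreover that for some finite poset $J$, the $A$-modules in the bounded derived category of finite dimensional representations of $J$ have no compatible triangulation.
\end{exam}

\begin{exam} \label{exam: Fp}
Separability cannot be tested on the underlying category. Let $p\ge5$ be a prime, let $\mathsf L:\D_{\mathbb Z}\rightleftarrows\D_{\mathbb F_p}:\mathsf R$ be derived extension and restriction of scalars, and let $M=\mathsf{RL}$. Again $M\Mod_{\D_{\mathbb Z}}$ is a stable derivator. The category $D(\mathbb F_p)$ is that of graded vector spaces, and $\mathsf{LR}$ commutes with coproducts and suspension. So a section of the counit at $\mathbb F_p$ extends to a natural section on $D(\mathbb F_p)$ which commutes with suspension. Thus $M_e$ is stably separable in the sense of~\cite{Balmer}.

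Let $J$ be the cyclic group of order $p$, and suppose that the $M_J$-modules have a compatible triangulation. By~\cite[Theorem 1.6]{DS}, any exact adjunction between idempotent complete triangulated categories which realizes such a monad, and whose right adjoint is conservative, is monadic. So $\mathsf R_J$ is faithful, and every counit $\mathsf{LR}V\to V$ splits.

Let $V$ be the two-dimensional indecomposable $\mathbb F_pJ$-module. The homology of $\mathsf{LR}V$ is $V$ in degrees $0$ and $1$, so the splitting gives a map $\mathsf{LR}V\to\Sigma V$ which is invertible on $H_1$. Its adjoint classifies an extension $0\to V\to\tilde V\to V\to0$ of $\mathbb ZJ$-modules whose connecting map $\operatorname{Tor}_1^{\mathbb Z}(\mathbb F_p,V)\to V$ is invertible. Hence $\tilde V$ is a free $\mathbb Z/p^2$-module lifting $V$. A generator of $J$ acts on it as $1+N$, with $N\not\equiv0$ and $N^2\equiv0$ modulo $p$. Then $pN^2=N^4=0$, so $(1+N)^p=1+pN\ne1$, a contradiction. Therefore $M$ is not separable and $M\Mod_{\D_{\mathbb Z}}$ is not strong.
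\end{exam}

\begin{exam} \label{exam: weak}
Some size hypothesis is needed in Theorem~\ref{thm: main}. Let $K_n=\mathbb F_2(x_n,x_{n+1},\dots)$ for $n\geq1$, with the involution $\gamma$ given by $x_i\mapsto x_i+1$. For a finite poset $J$, let $\D(J)$ be the colimit of the categories $\D_{K_n}(J)$ along restriction of scalars. The transition functors commute with Kan extensions, and each instance of an axiom involves only finitely many objects and morphisms. So $\D$ is an idempotent complete strong stable derivator on finite posets.

Twisting scalars by $\gamma$ defines compatible strict involutions $\theta$ of the $\D_{K_n}$. We get compatible exact monads $X\mapsto X\oplus\theta X$, and hence an exact monad $M$ on $\D$. At stage $n$ this is the monad of the ring extension $K_n\subset K_n\rtimes\langle\gamma\rangle$. That extension is separable, with separability element $x_n\otimes1+\gamma x_n\otimes\gamma$. Every morphism of $M$-modules comes from a finite stage, so $M$ is weakly separable. By Theorem~\ref{thm: weak}, $M\Mod_{\D}$ is a strong stable derivator.

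Suppose that $\sigma$ witnesses separability of $M$, and put $\tau=\sigma\circ\eta$. It has components $\tau^{ab}:1\to\theta^a\theta^b$ for $a,b\in\{0,1\}$. The identity $\mu\circ\tau=\eta$ gives $\tau^{00}+\tau^{11}=1$. The identity $\mu M\circ M\tau=\sigma=M\mu\circ\tau M$, read from the summand $\theta X$ to the summand $\theta^1\theta^0X$, gives $\theta(\tau^{00}_X)=\tau^{11}_{\theta X}$. So $z=\tau^{00}$ is a natural endomorphism of the identity of $\D(e)$ with
\[
z_X+\theta(z_{\theta X})=1 .
\]
Take $X=K_1$ in degree zero. Its endomorphism ring is $\bigcup_n\End_{K_n}(K_1)$, whose center is $\bigcap_nK_n=\mathbb F_2$. Thus $z_X\in\mathbb F_2$. Since $\theta X\cong X$, the map $z_{\theta X}$ is the same scalar. We obtain $1=2z_X=0$, so $M$ is not separable.
\end{exam}

\appendix
\section{Conventions and standard facts} \label{section: basics}
We fix a Grothendieck universe, to which the word small refers. The values of a prederivator have small morphism sets and belong to some larger universe. A diagram category $\Dia$ is as in~\cite[Definition A.1]{LN}. In particular it contains the finite posets, and is closed under finite coproducts, pullbacks, slices, opposites, and Grothendieck fibrations whose base and fibers lie in $\Dia$.

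We write $e$ for the terminal category, $[1]$ for the poset $\{0<1\}$, $\square$ for $[1]\times[1]$, and $\ulcorner$ for $\square$ without $(1,1)$. For $X\in\D(J)$ and $j\in J$ we put $X_j=j^*X$. A full subcategory is a \textbf{sieve} if it contains the source of every morphism whose target it contains, and \textbf{cosieves} are defined dually. All triangles in the paper are distinguished.

A \textbf{derivator} is a strict $2$-functor $\D:\Dia^{\mathrm{op}}\to\mathbf{CAT}$ with the following properties.
\begin{itemize}
\item[($Der1$)] It takes finite coproducts to products, up to equivalence.
\item[($Der2$)] A morphism of $\D(J)$ which is invertible at every $j\in J$ is invertible.
\item[($Der3$)] Every $u^*$ has a left adjoint $u_!$ and a right adjoint $u_*$.
\item[($Der4$)] The canonical maps $\hocolim_{(u/k)}X\to(u_!X)_k$, and their duals for $u_*$, are invertible.
\end{itemize}
Here, when a functor $r:Q\to J$ is understood, $\hocolim_QX$ means $\pi_!r^*X$ with $\pi:Q\to e$. A derivator is \textbf{big} if $\Dia$ is closed under small coproducts and $Der1$ holds for them. It is \textbf{idempotent complete} if all its values are. It is \textbf{stable} if it is pointed and its cartesian and cocartesian squares coincide. It is \textbf{strong} if it satisfies:
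\begin{itemize}
\item[($Der5$)] Each functor $\dia:\D([1]\times J)\to\D(J)^{[1]}$ is full and essentially surjective.
\end{itemize}
These properties pass to the \textbf{shifts} $\D(-\times J)$. A morphism of derivators is \textbf{cocontinuous} if it preserves left Kan extensions, and \textbf{continuous} if it preserves right ones. A morphism of stable derivators is \textbf{exact} if it preserves zero objects and cocartesian squares.

Facts (A1)--(A5) are found in~\cite{Groth} or follow directly from the calculus of mates explained there. For (A6) and (A7) see~\cite{Neeman}.
\begin{enumerate}
\item[(A1)] In a prederivator satisfying $Der3$, the mate $\alpha_!$ of a square in $\Dia$ is invertible if and only if the mate $\alpha_*$ is. Left adjoint morphisms of derivators are cocontinuous, and right adjoints are continuous.
\item[(A2)] The values of a strong stable derivator are triangulated. Restrictions, Kan extensions, and the components of exact morphisms between such derivators are exact functors. If the derivator is big, its values have small coproducts.
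\item[(A3)] Kan extensions along fully faithful functors are fully faithful. In a pointed derivator, if $w$ is the inclusion of a cosieve, then the essential image of $w_!$ consists of the objects vanishing on the complement. The same holds for $i_*$ when $i$ is the inclusion of a sieve.
\item[(A4)] A coherent square with two parallel invertible edges is cocartesian.
\item[(A5)] If $Q$ has a terminal object $t$, then $\hocolim_QY\cong Y_t$. Given $u:P\to J$ and $\varphi:Y\to u^*X$, the value at $j$ of the adjoint $u_!Y\to X$ corresponds under $Der4$ to the cocone $r^*Y\to r^*u^*X\to\pi^*X_j$. Here $r:(u/j)\to P$ is the projection, and the second map comes from the canonical transformation $ur\Rightarrow j\pi$.
\item[(A6)] Epimorphisms in a triangulated category split. Adjoints of exact functors are exact. A triangulated category with countable coproducts is idempotent complete.
\item[(A7)] A \textbf{telescope} of a sequence $A^0\to A^1\to\cdots$ is a cone of $1-\mathrm{shift}:\bigoplus A^n\to\bigoplus A^n$. Compatible maps out of the $A^n$ extend to the telescope. If $A^n\to A^{n+1}$ is invertible for all $n\ge m$, then so is the map from $A^m$ to the telescope.
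\end{enumerate}

\end{document}
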